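\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand\E{\mathbb E}
\newcommand\Pb{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\Hh{\mathbb H}
\newcommand\Kk{\mathbb K}
\newcommand\Mn{\mathcal M_n}
\newcommand\pen{{\rm pen}}
\newcommand\crit{{\rm crit}}
\newcommand\rn{\mathfrak r_n}
\newcommand\Y{\mathbf Y}
\newcommand\f{\mathbf f}
\newcommand\e{\boldsymbol\varepsilon}

\title{Exact Minimax Prediction in Nonparametric Functional Regression\\ with Gaussian Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Learning a Lipschitz map on a Hilbert space is known to be possible only at very slow rates, and the optimal rate has remained open for polynomially decaying covariance eigenvalues. We determine the minimax prediction risk, with its exact constant, for a Gaussian predictor whose eigenvalues behave like $cj^{-\alpha}$. The risk is an explicit multiple of $(\ln n)^{-\alpha-1}$ when the response has finite dimension, and of $(\ln n)^{-\alpha}$ when it has infinite dimension. Both rates are faster than the classical small ball rate $(\ln n)^{-\alpha+1}$. They are attained by a single estimator, which fits weighted polynomials in the empirical principal components and combines the fits through a penalized least squares criterion. It needs no knowledge of the covariance, the Lipschitz constant or the noise level, and no spacing between eigenvalues. The matching lower bound holds even for noiseless data and a known covariance.
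\end{abstract}

\section*{Introduction}

Predicting a response from a curve is a central task of functional data analysis; see Ferraty and Vieu~\cite{FV}. The same task arises in scientific computing under the name of operator learning, where the response is often a function too.

We consider $n$ independent observations of the model
\begin{equation}\label{model}
Y=f(X)+\varepsilon .
\end{equation}
The predictor $X$ has law $\mu$ on a separable Hilbert space $\Hh$. The response lies in a separable Hilbert space $\Kk$ of dimension $K\in\{1,2,\dots,\infty\}$. All that is known of $f$ is that it belongs to
\[
\mathcal F(L,B):=\{f:\Hh\to\Kk,\ \|f(x)-f(x')\|\le L\|x-x'\|\text{ and }\|f(x)\|\le B\text{ for all }x,x'\},
\]
with $L,B>0$. Writing $\|f\|_\mu^2=\E\|f(X)\|^2$, the minimax prediction risk is
\[
R_n:=\inf_{\hat f}\ \sup_{f\in\mathcal F(L,B)}\E\|\hat f-f\|_\mu^2 .
\]
The basic example is a Gaussian predictor whose covariance eigenvalues $\lambda_j$ decrease like $j^{-\alpha}$, with $\alpha>1$. Brownian motion corresponds to $\alpha=2$.

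A first line of work relies on local averaging. Kernel estimators are analysed through small ball probabilities~\cite{FV}, which give the bound $(\ln n)^{-(\alpha-1)}$ in this example. Mas~\cite{Mas} proved logarithmic lower bounds for the risk at a fixed curve, and Chagny and Roche~\cite{CR} obtained adaptive estimators for that risk. Meister~\cite{Mei} found the optimal integrated rate when $\mu$ ranges over all laws on a set of given metric entropy. These results do not identify $R_n$ for a given Gaussian law.

A second line comes from operator learning. Kovachki \textit{et al.}~\cite{KLM} showed that the error cannot decay faster than some power of $\ln n$. Adcock \textit{et al.}~\cite{AGM} embed Lipschitz maps in a Gaussian Sobolev space. Using Hermite polynomials, they determine the optimal error on the unit ball of that larger space, for noiseless linear information and known $\mu$. The closest work is that of Adcock, Maier and Parhi~\cite{AMP}, who study the minimax risk with noisy data for a wide class of measures. Their bounds are sharp on a logarithmic scale for exponentially decaying eigenvalues. For polynomial decay their upper and lower bounds do not match, and the rate is left open. To our knowledge neither the rate nor the constant has been determined since.

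Much more is known when $f$ is linear; see Kim \textit{et al.}~\cite{Kim} for recent results on principal component regression. In that setting Brunel, Mas and Roche~\cite{BMR} observed that spaces built from the empirical eigenfunctions become fixed once one conditions on the design. Penalized model selection in the manner of Baraud~\cite{Bar} then applies to these random spaces, and it remains to pass from the empirical norm to the prediction norm.

In this paper we carry their idea over to model~(\ref{model}) and settle the Gaussian case of the open problem. If $j^\alpha\lambda_j\to c>0$, we prove that
\begin{equation}\label{intro}
R_n\sim
\begin{cases}
K(\alpha+1)\,I^\alpha\,cL^2\,(\ln n)^{-\alpha-1}&\text{if }K<\infty,\\[2pt]
I^\alpha\,cL^2\,(\ln n)^{-\alpha}&\text{if }K=\infty,
\end{cases}
\end{equation}
where $I$ is the explicit integral~(\ref{defI}). One fully data-driven estimator attains~(\ref{intro}). Two changes to the scheme of~\cite{BMR} are needed. The linear spaces are replaced by spaces of polynomials damped by a Gaussian factor, which is how we reach the exact constant. Perturbation theory is replaced by exchangeability and rotation invariance.

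Several devices are borrowed. Adding the point of prediction to the design goes back to Vovk~\cite{Vovk}, Azoury and Warmuth~\cite{AW} and Forster and Warmuth~\cite{FW}. We combine least squares fits with exponential weights as in Leung and Barron~\cite{LB}, and we use the stability of such weights as in McSherry and Talwar~\cite{MT}. The first step of our approximation is the Hermite truncation of~\cite{AGM}. The lower bound uses an eigenvalue argument of Micchelli and Wahba~\cite{MW}.

Section~\ref{sec:def} defines the estimator. Section~\ref{sec:main} gives an oracle inequality and the minimax results, and Section~\ref{sec:num} evaluates the constants for Brownian motion. The remaining proofs are in Section~\ref{sec:proofs} and in the Appendix.

\section{Definition of the estimator}\label{sec:def}

We observe $(X_i,Y_i)_{1\le i\le n}$ and wish to predict at a curve $x$. Set $X_0:=x$ and $N:=n+1$, and let
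\[
\Gamma_N:=\frac1N\sum_{i=0}^n\langle X_i,\cdot\rangle X_i .
\]
Denote by $\hat\lambda_1\ge\hat\lambda_2\ge\dots$ the eigenvalues of $\Gamma_N$, and by $(\hat\psi_j)$ orthonormal eigenfunctions chosen as measurable functions of $\Gamma_N$. The standardized scores of $X_i$ are
\[
Z_{ij}:=\hat\lambda_j^{-1/2}\langle X_i,\hat\psi_j\rangle,
\]
with $Z_{ij}=0$ if $\hat\lambda_j=0$.

\subsection{Collection of models}

Let $\mathcal G_n:=\{1/n,2/n,\dots,n\}$. The collection $\Mn$ consists of all $m=(d,s,t,r,r')$ such that
\[
1\le d\le n^{1/8},\qquad s,t\in\mathcal G_n^d\ \text{ with }s_j\le t_j,\qquad r,r'\in\mathcal G_n .
\]
Thus $\ln|\Mn|\le Cn^{1/8}\ln n$. To each $m$ we attach the numbers
\begin{equation}\label{bkl}
b_j:=\frac{\cosh t_j-\cosh s_j}{\sinh s_j},\qquad
\kappa_j:=\frac{e^{-s_j}-e^{-t_j}}{4\sinh s_j},\qquad
\ell_j:=\frac{b_j+s_j-t_j}{2},
\end{equation}
and the sets
\[
\mathcal B_m:=\Big\{z\in\R^d,\ \sum_jb_j(z_j^2-1)\le r\Big\},\qquad
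\mathcal N_m:=\Big\{\nu\in\{0,1,\dots\}^d,\ \sum_jt_j\nu_j\le r'\Big\}.
\]
We then define a space of functions on $\R^d$,
\[
S_m:=\text{span}\Big\{z\mapsto z_1^{\nu_1}\cdots z_d^{\nu_d}\,e^{-\sum_j\kappa_jz_j^2}\,\mathbf 1_{\mathcal B_m}(z),\ \nu\in\mathcal N_m\Big\},
\]
whose dimension is at most $D_m:=|\mathcal N_m|$. When $s=t$ it is a space of polynomials. When all $s_j$ and $t_j$ equal $r'$ it consists of the affine functions, as in principal component regression.

\subsection{Estimation on $\hat S_m$}

Let $Z_i:=(Z_{i1},\dots,Z_{id})$ and
\[
\hat S_m:=\{(P(Z_i))_{0\le i\le n},\ P\in S_m\}\subset\R^N .
\]
This space is random, but it depends on the design only. Let $\Pi_m$ be the orthogonal projector onto $\hat S_m$. As an $N\times N$ matrix it also acts on $\Kk^N$, which we equip with the norm $\|\mathbf y\|_N^2:=N^{-1}\sum_i\|y_i\|^2$ and its inner product. For a vector of responses $\mathbf y$, the least squares fit is $\Pi_m\mathbf y$.

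\subsection{Model selection}

Define the penalized criterion
\[
\crit(m,\mathbf y):=\|\mathbf y-\Pi_m\mathbf y\|_N^2+\pen(m),\qquad \pen(m):=\frac{D_m\ln^3n}{N}.
\]
An exact minimizer may jump when a single response is modified. We therefore use weights which concentrate on the approximate minimizers:
\[
w_m(\mathbf y):=\frac{\exp(-n^{1/4}\crit(m,\mathbf y))}{\sum_{m'\in\Mn}\exp(-n^{1/4}\crit(m',\mathbf y))}.
\]
The missing response at $X_0$ is replaced by zero, so we set $\Y^{(0)}:=(0,Y_1,\dots,Y_n)$. Let $T_M$ denote the projection onto the centred ball of radius $M$. Our estimator is
\[
\widetilde f(x):=\sum_{m\in\Mn}w_m(\Y^{(0)})\;T_{\ln n}\big((\Pi_m\Y^{(0)})_0\big).
\]
It involves no unknown quantity.

\section{Main results}\label{sec:main}

From now on $(X_0,Y_0)$ is a further independent observation of~(\ref{model}), so that
\[
\E\|\widetilde f-f\|_\mu^2=\E\|\widetilde f(X_0)-f(X_0)\|^2 .
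\]
We write $\Y=\f+\e$ for the complete vector $(Y_0,\dots,Y_n)$, where $\f=(f(X_i))_{0\le i\le n}$.

\subsection{Assumptions}

\begin{description}
\item[H1] The noise $\varepsilon$ is a centred Gaussian element of $\Kk$, independent of $X$, with $\E\|\varepsilon\|^2=\sigma^2\in[0,\infty)$.
\item[H2] The predictor $X$ is centred Gaussian. Its covariance operator $\Gamma$ has eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$ and eigenfunctions $(\psi_j)$.
\item[(P) Polynomial decrease] There is $\alpha>1$ such that
\[
0<c_-:=\liminf_j j^\alpha\lambda_j\le c_+:=\limsup_j j^\alpha\lambda_j<\infty .
\]
\end{description}
Multiple eigenvalues are allowed. The next two subsections use only \textbf{H1} and hold for any law of $X$.

\subsection{Upper bound on the empirical risk}

\begin{proposition}\label{prop:emp}
Suppose that \textbf{H1} holds and that $\|f(x)\|\le B$ for all $x$. There are $C$ and $n_0$, depending only on $B$ and $\sigma$, with the following property. For $n\ge n_0$, conditionally on the design and with probability at least $1-C/n$, we have $\max_i\|Y_i\|^2\le C\ln n$ and
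\[
\sum_mw_m(\Y)\Big(\|\Pi_m\Y-\f\|_N^2+\tfrac12\pen(m)\Big)\le\min_{m\in\Mn}\Big(\|\f-\Pi_m\f\|_N^2+\pen(m)\Big)+Cn^{-1/8}\ln n .
\]
\end{proposition}

\begin{proof}
Given the design, the projectors $\Pi_m$ are fixed. Let $\zeta:=\ln(n|\Mn|)$. We apply Inequality~(\ref{borell}) of the Appendix and a union bound. With probability at least $1-C/n$ we get $\max_i\|\varepsilon_i\|^2\le C\ln n$ and, for all $m$,
\[
N\|\Pi_m\e\|_N^2\le2\sigma^2D_m+4\sigma^2\zeta,\qquad
|\langle\f-\Pi_m\f,\e\rangle_N|\le\sigma B\sqrt{2\zeta/N}.
\]
Moreover
\begin{align*}
\|\Pi_m\Y-\f\|_N^2&=\|\f-\Pi_m\f\|_N^2+\|\Pi_m\e\|_N^2,\\
\|\Y-\Pi_m\Y\|_N^2-\|\e\|_N^2&=\|\f-\Pi_m\f\|_N^2+2\langle\f-\Pi_m\f,\e\rangle_N-\|\Pi_m\e\|_N^2 .
\end{align*}
Put $\rho:=8\sigma^2\zeta/N+2\sigma B\sqrt{2\zeta/N}=O(n^{-1/4})$. As soon as $\ln^3n\ge8\sigma^2$, it follows that for all $m$
\[
\|\Pi_m\Y-\f\|_N^2+\tfrac12\pen(m)-\rho\ \le\ \crit(m,\Y)-\|\e\|_N^2\ \le\ \|\f-\Pi_m\f\|_N^2+\pen(m)+\rho .
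\]
The entropy of the weights is at most $\ln|\Mn|$, which gives
\[
\sum_mw_m(\Y)\crit(m,\Y)\le\min_m\crit(m,\Y)+n^{-1/4}\ln|\Mn| .
\]
The last two displays yield the result.
\end{proof}

\subsection{Oracle inequality}

\begin{theorem}\label{th:oracle}
Under the assumptions of Proposition~\ref{prop:emp}, there are $C$ and $n_0$, depending only on $B$ and $\sigma$, such that for $n\ge n_0$
\[
\E\|\widetilde f-f\|_\mu^2\le\Big(1+\frac1{\ln n}\Big)\,\E\Big[\min_{m\in\Mn}\Big(\|\f-\Pi_m\f\|_N^2+\pen(m)\Big)\Big]+Cn^{-1/8}\ln n .
\]
\end{theorem}

\begin{proof}
Let $\Y^{(i)}$ be the vector $\Y$ with its $i$th entry replaced by zero, and set
\[
Q_{i,m}:=\big\|T_{\ln n}\big((\Pi_m\Y^{(i)})_i\big)-f(X_i)\big\|^2 .
\]
We may assume $B\le\ln n$, so that $Q_{i,m}\le4\ln^2n$. The operator $\Gamma_N$ is symmetric in the $N$ design points. Hence, by convexity and exchangeability,
\[
\E\|\widetilde f-f\|_\mu^2\le\frac1N\sum_{i=0}^n\E\sum_mw_m(\Y^{(i)})\,Q_{i,m}.
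\]

We first replace $w_m(\Y^{(i)})$ by $w_m(\Y)$. For all $m$,
\[
|\crit(m,\Y^{(i)})-\crit(m,\Y)|\le\Delta_i:=2N^{-1/2}\|Y_i\|\,\|\Y\|_N .
\]
Thus $w_m(\Y^{(i)})\ge e^{-2n^{1/4}\Delta_i}w_m(\Y)$, and the two systems of weights are at total variation distance at most $2n^{1/4}\Delta_i$. Since $\E\Delta_i\le2N^{-1/2}(B^2+\sigma^2)$, the replacement costs at most $Cn^{-1/4}\ln^2n$.

Next, $(\Pi_m\Y^{(i)})_i=(\Pi_m\Y)_i-(\Pi_m)_{ii}Y_i$ and $\sum_i(\Pi_m)_{ii}^2\le D_m$. The map $T_{\ln n}$ is a contraction which fixes $f(X_i)$. Therefore
\[
\frac1N\sum_iQ_{i,m}\le\Big(1+\frac1{\ln n}\Big)\Big(\|\Pi_m\Y-\f\|_N^2+\frac{D_m\ln n}{N}\max_i\|Y_i\|^2\Big).
\]
On the event of Proposition~\ref{prop:emp}, the last term in the parentheses is at most $\pen(m)/2$ for large $n$, and the proposition applies. The complement of that event contributes at most $C\ln^2n/n$.
\end{proof}

\subsection{Convergence rates}\label{sec:rates}

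The constants are built from three functions of $\omega>0$:
\[
U(\omega):=\frac1{4\sinh^2(\omega/2)},\qquad v(\omega):=\omega\tanh(\omega/2),\qquad g(\omega):=\frac{\omega}{e^\omega-1}-\ln(1-e^{-\omega}).
\]
The last one is the entropy of the geometric law with ratio $e^{-\omega}$. Define an increasing bijection $x\mapsto\omega(x)$ of $(0,\infty)$ by
\begin{equation}\label{profile}
v(\omega(x))=x^\alpha\quad\text{if }K<\infty,\qquad\qquad U(\omega(x))=x^{-\alpha}\quad\text{if }K=\infty,
\end{equation}
and put
\[
I:=\int_0^\infty g(\omega(x))\,dx,\qquad J:=\int_0^\infty(Uv)(\omega(x))\,dx .
\]
By Lemma~\ref{lem:calc} in the Appendix both integrals are finite, $J=I/(\alpha+1)$ when $K<\infty$, and
\begin{equation}\label{defI}
I=\int_0^\infty\frac{\omega\,(\omega\tanh(\omega/2))^{1/\alpha}}{4\sinh^2(\omega/2)}\,d\omega\ \ (K<\infty),\qquad
I=\int_0^\infty\frac{\omega\,d\omega}{(2\sinh(\omega/2))^{2-2/\alpha}}\ \ (K=\infty).
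\end{equation}
Finally let
\[
\rn:=K(\alpha+1)I^\alpha L^2(\ln n)^{-\alpha-1}\ \ (K<\infty),\qquad \rn:=I^\alpha L^2(\ln n)^{-\alpha}\ \ (K=\infty).
\]

\begin{theorem}\label{th:up}
Under \textbf{H1}, \textbf{H2} and \textbf{(P)},
\[
\limsup_{n\to\infty}\ \rn^{-1}\sup_{f\in\mathcal F(L,B)}\E\|\widetilde f-f\|_\mu^2\le c_+ .
\]
\end{theorem}

\begin{theorem}\label{th:low}
Under \textbf{H1}, \textbf{H2} and \textbf{(P)},
\[
\liminf_{n\to\infty}\ \rn^{-1}R_n\ge c_- .
\]
This holds also when $\sigma=0$ and when the estimators may depend on $\Gamma$.
\end{theorem}

Thus $R_n\asymp\rn$ under \textbf{(P)}. When $c_-=c_+$ we obtain~(\ref{intro}), and $\widetilde f$ is asymptotically minimax.

\begin{remark}
The equivalent~(\ref{intro}) involves neither $\sigma$ nor $B$. To first order, nothing is gained by removing the noise or by knowing the law of the design.
\end{remark}

\paragraph{Outline of the proofs.}
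Consider a random function which oscillates with mean squared frequency $a_j=U(\omega_j)/\lambda_j$ in the direction $\psi_j$. Under $\mu$ it has about $\exp\sum_jg(\omega_j)$ degrees of freedom, so it cannot be learnt once $\sum_jg(\omega_j)$ exceeds $\ln n$. Its Lipschitz constant is governed by $\sum_ja_j$ when $K<\infty$, and by $\max_ja_j$ when $K=\infty$. Balancing these quantities leads to the profiles~(\ref{profile}) and to Theorem~\ref{th:low}. For Theorem~\ref{th:up} we show that a space $S_m$ with the same number of degrees of freedom approximates every Lipschitz map equally well. The function $g$ plays a similar role in the capacity of bosonic Gaussian channels~\cite{HSH}.

\section{Numerical values}\label{sec:num}

For Brownian motion in $\mathbb L^2([0,1])$ we have $\lambda_j=\pi^{-2}(j-1/2)^{-2}$, so $\alpha=2$ and $c=\pi^{-2}$. If $K=\infty$, then $I=2\int_0^\infty t/\sinh t\,dt=\pi^2/2$, and
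\[
R_n\sim\frac{\pi^2L^2}{4\ln^2n}.
\]
For a real response, numerical integration gives $I\approx1.99$, and
\[
R_n\sim\frac{3I^2}{\pi^2}\,\frac{L^2}{\ln^3n},\qquad \frac{3I^2}{\pi^2}\approx1.20 .
\]
The small ball bound is of order $1/\ln n$ in both cases. We report no simulation: the results are asymptotic in $\ln n$, and $\Mn$ is too large to be enumerated in practice.

\section{Proofs}\label{sec:proofs}

We denote by $\gamma_d$ the standard Gaussian law on $\R^d$, and by $\hat\Pi_d$ the orthogonal projector onto the span of $\hat\psi_1,\dots,\hat\psi_d$.

\subsection{Law of the empirical scores}

The density bound below is of the kind proved by Diaconis and Freedman~\cite{DF}.

\begin{lemma}\label{lem:scores}
Assume \textbf{H2} and $d+2<N$. Conditionally on $\Gamma_N$, the density of $Z_0$ with respect to $\gamma_d$ is at most $\exp((d+2)^2/(2N))$. Moreover $\E\|X_0-\hat\Pi_dX_0\|^2\le\sum_{j>d}\lambda_j$.
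\end{lemma}

\begin{proof}
Almost surely $\hat\lambda_d>0$, and the vectors $N^{-1/2}(Z_{ij})_{0\le i\le n}$, $j\le d$, are orthonormal in $\R^N$. Let $O$ be an orthogonal $N\times N$ matrix and replace $X_i$ by $\sum_kO_{ik}X_k$. This preserves $\Gamma_N$ and the law of the design, and it multiplies these $d$ vectors by $O$. Given $\Gamma_N$, they therefore form a uniform orthonormal frame.

Hence $Z_0$ is distributed as the first $d$ coordinates of a uniform point on the sphere of radius $\sqrt N$ in $\R^N$. Its Lebesgue density is
\[
(\pi N)^{-d/2}\,\frac{(N/2-1)!}{((N-d)/2-1)!}\,\Big(1-\frac{|z|^2}N\Big)_+^{(N-d-2)/2},
\]
where factorials stand for Euler's function. The constant in front is at most $(2\pi)^{-d/2}$. The function $u\mapsto(1-u/N)^{(N-d-2)/2}e^{u/2}$ is maximal at $u=d+2$, where it is at most $\exp((d+2)^2/(2N))$. This proves the first claim.

The projector $\hat\Pi_d$ minimizes $N^{-1}\sum_i\|X_i-\Pi X_i\|^2$ among orthogonal projectors $\Pi$ of rank $d$. Compare it with the projector onto $\psi_1,\dots,\psi_d$ and use exchangeability to get the second claim.
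\end{proof}

\subsection{Approximation by weighted polynomials}

\begin{lemma}\label{lem:approx}
Let $m\in\Mn$ and $A>0$, and let $F:\R^d\to\Kk$ be Lipschitz with $\|F\|\le B$. There is $P\in S_m\otimes\Kk$, depending linearly on $F$, such that
\[
\|F-P\|_{\gamma_d}\le\Big(\frac1A\sum_js_j\|\partial_jF\|_{\gamma_d}^2\Big)^{1/2}
+B\exp\Big(\frac{A+\sum_j\ell_j+r/2-r'}{2}\Big)+B\,\gamma_d(\mathcal B_m^\complement)^{1/2}.
\]
\end{lemma}

\begin{proof}
Expand $F=\sum_\nu F_\nu H_\nu$ in the orthonormal Hermite polynomials. Let $F_1$ be the part of the sum where $\sum_js_j\nu_j\le A$. Since $\|\partial_jF\|_{\gamma_d}^2=\sum_\nu\nu_j\|F_\nu\|^2$, the norm $\|F-F_1\|_{\gamma_d}$ is bounded by the first term.

Let $\mathcal O$ be the operator on $\mathbb L^2(\gamma_d)$ defined by $\mathcal OH_\nu=e^{-\sum_js_j\nu_j}H_\nu$. Then $F_1=\mathcal O^{1/2}F_2$ with $\|F_2\|_{\gamma_d}^2\le e^AB^2$. Let $W$ denote both the function $\exp(-\frac12\sum_jb_j(z_j^2-1))$ and multiplication by it.

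We diagonalize $W^{1/2}\mathcal OW^{1/2}$, which is a tensor product. Identify $\mathbb L^2(\gamma_1)$ with $\mathbb L^2(\R)$ by multiplying by the square root of the Gaussian density. By Mehler's formula~(\ref{mehler}), the $j$th factor has kernel
\[
\frac{e^{b_j/2}}{\sqrt{2\pi(1-e^{-2s_j})}}\exp\Big(-\frac{(\cosh s_j+b_j\sinh s_j)(z^2+z'^2)-2zz'}{4\sinh s_j}\Big).
\]
By~(\ref{bkl}), $\cosh s_j+b_j\sinh s_j=\cosh t_j$. Lemma~\ref{lem:mehler} with $\beta=1/(2\sinh s_j)$ shows that this factor has eigenvalues $e^{\ell_j-t_jk}$, $k\ge0$. Viewed in $\mathbb L^2(\gamma_1)$, its $k$th eigenfunction is a polynomial of degree $k$ times
\[
\exp\Big(\frac{z^2}4-\frac{z^2\sinh t_j}{4\sinh s_j}\Big)=e^{-b_jz^2/4}\,e^{-\kappa_jz^2}.
\]

Project $W^{1/2}F_1=W^{1/2}\mathcal O^{1/2}F_2$ onto the eigenfunctions indexed by $\mathcal N_m$, and write the result as $W^{1/2}Q$. The set $\mathcal N_m$ is stable under decreasing a coordinate, so $P:=Q\mathbf 1_{\mathcal B_m}$ belongs to $S_m\otimes\Kk$. All the discarded eigenvalues are at most $\exp(\sum_j\ell_j-r')$. Hence
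\[
\|W^{1/2}(F_1-Q)\|_{\gamma_d}^2\le B^2\exp\Big(A+\sum_j\ell_j-r'\Big).
\]
On $\mathcal B_m$ we have $W\ge e^{-r/2}$. It remains to apply the triangle inequality to
\[
F-P=(F-F_1)\mathbf 1_{\mathcal B_m}+(F_1-Q)\mathbf 1_{\mathcal B_m}+F\mathbf 1_{\mathcal B_m^\complement}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:up}}

Fix $c>c_+$ and $\vartheta\in(0,1)$. In this proof $n$ is large, all bounds are uniform over $f\in\mathcal F(L,B)$, and $\eta>0$ denotes a constant independent of $n$ which may change from line to line.

\paragraph{Choice of a model.}
Set
\[
q:=\frac{\ln n}{(1+2\vartheta)I+2\vartheta},\qquad d:=\big\lceil(\ln n)^{(\alpha+2)/(\alpha-1)}\big\rceil .
\]
Let $\Omega_n:=\{\|\Gamma_N-\Gamma\|_{HS}\le n^{-1/4}\}$. Since $\E\|\Gamma_N-\Gamma\|_{HS}^2\le\E\|X\|^4/N$, we have $\Pb(\Omega_n^\complement)=O(n^{-1/2})$. By Weyl's inequality there is a fixed $j_0$ such that, on $\Omega_n$,
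\begin{equation}\label{weyl}
\hat\lambda_j\le cj^{-\alpha}\quad(j_0<j\le d),\qquad\qquad\hat\lambda_j\le\lambda_1+1\quad(j\le j_0).
\end{equation}
Let $\omega_j:=\omega(j/q)$ for $j_0<j\le d$ and $\omega_j:=\omega(q^{-2})$ for $j\le j_0$. With $v_j:=v(\omega_j)$, we choose
\[
s_j:=\vartheta v_j,\quad t_j:=\vartheta\omega_j,\quad A:=\vartheta qJ,\quad r:=\vartheta^2q,\quad r':=A+\sum_j\ell_j+\vartheta^2q .
\]
The model $m$ is obtained by rounding $s_j,t_j,r,r'$ down to $\mathcal G_n$. These numbers lie between two fixed powers of $\ln n$. The integer $d$ is at most a power of $\ln n$, and so are the derivatives of $b_j$, $\ell_j$ and $\ln(1-e^{-t_j/\vartheta})$ with respect to $(s_j,t_j)$. Rounding therefore changes the sums of these quantities by $o(1)$, and it can only decrease the $s_j$. We ignore it in the notation.

\paragraph{Control of the penalty.}
Let $\varphi:=g-Uv$, which is decreasing by Lemma~\ref{lem:calc}. As $x\to0$ we have $\omega(x)\asymp x^{\alpha/2}$ and $v(\omega(x))\asymp x^\alpha$. Hence
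\begin{equation}\label{sumphi}
\sum_{j\le d}\varphi(\omega_j)\le q(I-J)+O(\ln q).
\end{equation}
Now $D_m\le\sum_\nu\exp(r'/\vartheta-\sum_j\omega_j\nu_j)$. By Lemma~\ref{lem:calc}(b) and~(\ref{sumphi}),
\[
\ln D_m\le qJ+\vartheta q+\sum_j\Big(\frac{\ell_j}\vartheta-\ln(1-e^{-\omega_j})\Big)\le q\big((1+2\vartheta)I+\vartheta\big)+O(\ln q).
\]
The definition of $q$ then gives $\pen(m)\le n^{-\eta}$.

\paragraph{Control of the bias.}
Apply Lemma~\ref{lem:approx} to
\[
F(z):=f\Big(\sum_{j\le d}\hat\lambda_j^{1/2}z_j\hat\psi_j\Big).
\]
This function depends on the data only through $\Gamma_N$, and $F(Z_i)=f(\hat\Pi_dX_i)$.

The second term of the lemma is of order $e^{-\vartheta^2q/4}\le n^{-\eta}$. For the third term, Lemma~\ref{lem:calc}(b), the bound $e^{-\omega}\le\varphi(\omega)$ and~(\ref{sumphi}) give $\max_jb_j=O(1)$ and $\sum_jb_j^2=O(q)$. Inequality~(\ref{LM}) then yields $\gamma_d(\mathcal B_m^\complement)\le n^{-\eta}$.

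The square of the first term is at most
\[
\mathcal E:=\frac1{qJ}\sum_jv_j\|\partial_jF\|_{\gamma_d}^2 .
\]
The matrix with columns $\hat\lambda_j^{-1/2}\partial_jF(z)$ is the differential of an $L$-Lipschitz map. It has operator norm at most $L$ and rank at most $K$, for almost every $z$.

If $K<\infty$, its squared Hilbert--Schmidt norm is at most $KL^2$. By~(\ref{profile}) and~(\ref{weyl}), $v_j\hat\lambda_j\le cq^{-\alpha}$ on $\Omega_n$ for all $j\le d$. Thus, on $\Omega_n$,
\[
\mathcal E\le\frac{KL^2c}{Jq^{\alpha+1}}=\frac{K(\alpha+1)L^2c}{Iq^{\alpha+1}}.
\]

If $K=\infty$, we use instead that each column has norm at most $L$. By~(\ref{profile}), (\ref{weyl}) and the monotonicity of $Uv$, we have on $\Omega_n$
\[
\sum_jv_j\hat\lambda_j\le cq^{-\alpha}\sum_{j\ge1}(Uv)(\omega(j/q))+O(q^{-2\alpha})\le(c+o(1))\,q^{1-\alpha}J .
\]
Thus $\mathcal E\le(c+o(1))L^2q^{-\alpha}$.

In both cases, on $\Omega_n$,
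\begin{equation}\label{biasfinal}
\|F-P\|_{\gamma_d}^2\le(c+o(1))\,C_\vartheta\,\rn,\qquad C_\vartheta:=\Big(1+2\vartheta+\frac{2\vartheta}I\Big)^{\alpha+1}.
\end{equation}

\paragraph{Conclusion.}
Set $P:=0$ outside $\Omega_n$. Then $P$ is still a function of $\Gamma_N$. By exchangeability,
\[
\E\|\f-\Pi_m\f\|_N^2\le\E\frac1N\sum_i\|f(X_i)-P(Z_i)\|^2=\E\|f(X_0)-P(Z_0)\|^2 .
\]
Lemma~\ref{lem:scores} gives
\[
\E\|f(X_0)-F(Z_0)\|^2\le L^2\sum_{j>d}\lambda_j=O((\ln n)^{-\alpha-2})=o(\rn).
\]
The same lemma and~(\ref{biasfinal}) give
\[
\E\|F(Z_0)-P(Z_0)\|^2\le(c+o(1))\,C_\vartheta\,\rn+B^2\,\Pb(\Omega_n^\complement).
\]
By Minkowski's inequality and Theorem~\ref{th:oracle}, the upper limit in Theorem~\ref{th:up} is at most $cC_\vartheta$. The estimator depends on neither $c$ nor $\vartheta$, so we may let $\vartheta\to0$ and $c\downarrow c_+$.\qed

\subsection{Proof of Theorem~\ref{th:low}}

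Fix $0<c<c_-$ and $\delta\in(0,1/2)$. Let $I_\delta$ and $J_\delta$ be the integrals defining $I$ and $J$, restricted to $x\in[\delta,1/\delta]$. Set
\[
q:=\frac{(1+\delta)\ln n}{I_\delta},\qquad\mathcal J:=\{j,\ \delta q<j\le q/\delta\},\qquad d:=|\mathcal J|\asymp\ln n .
\]
For $j\in\mathcal J$ let $\omega_j:=\omega(j/q)$ and $a_j:=U(\omega_j)/\lambda_j$. For large $n$,
\[
a_j\le a_j^*:=U(\omega_j)j^\alpha/c,\qquad\bar a:=\max_ja_j^*\asymp d^\alpha .
\]
We define an integer $k\le K$ and a number $\Lambda>0$ as follows, the equalities coming from~(\ref{profile}):
\begin{equation}\label{Lambda}
\begin{aligned}
&k:=K,&&\Lambda^2:=\frac1K\sum_ja_j^*=(1+o(1))\frac{J_\delta q^{\alpha+1}}{Kc}\asymp d\bar a&&\text{if }K<\infty,\\
&k:=d^2,&&\Lambda^2:=\bar a=q^\alpha/c&&\text{if }K=\infty .
\end{aligned}
\end{equation}

Let $G_1,\dots,G_k$ be independent smooth centred Gaussian fields on $\R^{\mathcal J}$ with covariance $\exp(-\frac12\sum_ja_j(y_j-y_j')^2)$. Put $G:=k^{-1/2}(G_1,\dots,G_k)$, and identify $\R^k$ with a subspace of $\Kk$. We also regard $G$ as a function on $\Hh$, through the coordinates $\xi(x):=(\langle x,\psi_j\rangle)_{j\in\mathcal J}$. Then $\E\|G\|_\mu^2=1$. Finally let $y(x):=T_1(\xi(x))$.

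The first lemma says that $G$ cannot be learnt.

\begin{lemma}\label{lem:unlearn}
Let $\hat G$ be any function of the design, of the noise, and of the values of $G$ and $\nabla G$ at $y(X_1),\dots,y(X_n)$. Then $\E\|\hat G-G\|_\mu^2\ge1-o(1)$, uniformly in $\hat G$.
\end{lemma}

\begin{proof}
The covariance operator of $G_1$ on $\mathbb L^2(\mu)$ is a tensor product. After standardization and the identification with $\mathbb L^2(\R)$ used above, its $j$th factor has kernel
\[
(2\pi)^{-1/2}\exp\Big(-\big(U(\omega_j)+\tfrac12\big)\frac{z^2+z'^2}2+U(\omega_j)zz'\Big).
\]
Since $1+1/(2U(\omega))=\cosh\omega$, Lemma~\ref{lem:mehler} shows that the nonzero eigenvalues of the product are
\[
p_\nu=\prod_j(1-e^{-\omega_j})e^{-\omega_j\nu_j}.
\]
This is the classical spectrum of the Gaussian kernel~\cite[Section 4.3]{RW}.

Under the probability $(p_\nu)$, the variable $-\ln p_\nu$ is a sum of independent terms. Its mean is $\sum_jg(\omega_j)=(1+\delta+o(1))\ln n$, and its variance is $\sum_j\omega_j^2U(\omega_j)\le d$. By Chebyshev's inequality, the eigenvalues larger than $n^{-1-\delta/2}$ have total mass $o(1)$. So the $n(d+1)$ largest eigenvalues sum to at most $(d+1)n^{-\delta/2}+o(1)=o(1)$.

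Given the design, we observe $n(d+1)$ linear functionals of each $G_l$. The conditional covariance operator of $G_l$ differs from the original one by an operator of rank at most $n(d+1)$. By Weyl's inequality its trace is at least $1-o(1)$. This trace is the smallest possible conditional mean squared error for $G_l$. Averaging over $l$ finishes the proof.
\end{proof}

The second lemma turns $G$ into a Lipschitz map without revealing more about it. Let $M:=d^{1/16}$.

\begin{lemma}\label{lem:lip}
There is a random map $\widetilde G:\Hh\to\R^k$, bounded by $M$, such that:
\begin{enumerate}
\item[(i)] $\widetilde G(x)$ is a deterministic function of $G(y(x))$ and $\nabla G(y(x))$;
\item[(ii)] $\E\|\widetilde G-G\|_\mu^2\to0$;
\item[(iii)] $\widetilde G$ is $(1+3\delta)\Lambda$-Lipschitz with probability $1-o(M^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
A derivative of $G_1$ of order $l$ along unit vectors has variance at most $C_l\bar a^l$. For $l=1,2$, consider the process formed by these derivatives, indexed by a point of the unit ball and $l$ unit vectors. In its canonical metric, the index set is covered by $(C\sqrt{\bar a}/u)^{3d}$ balls of radius $u\bar a^{l/2}$, for $0<u\le1$. Since $\bar a\asymp d^\alpha$, Dudley's entropy bound gives
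\begin{equation}\label{dudley}
\E\sup_{|y|\le1}\|\nabla^lG_1(y)\|\le C\bar a^{l/2}\sqrt{d\ln d},\qquad l=1,2.
\end{equation}
Here and below, derivatives are measured in operator norm.

\emph{Case $K=\infty$.} Put $\widetilde G(x):=T_M(G(y(x)))$. By Chevet's inequality~(\ref{chevet}) and~(\ref{dudley}),
\[
\E\sup_{|y|\le1}\|\nabla G(y)\|\le\Lambda\big(1+C\sqrt{d\ln d/k}\,\big)=(1+o(1))\Lambda .
\]
This is a supremum of Gaussian variables with variances at most $\Lambda^2/k$. By~(\ref{borell}), it exceeds $(1+\delta)\Lambda$ with probability at most $e^{-\delta^2k/8}$. The maps $y$ and $T_M$ are contractions, so (iii) follows.

\emph{Case $K<\infty$.} Let $\chi$ be equal to $1$ on $[0,1+\delta]$, equal to $0$ on $[1+2\delta,\infty)$, and affine in between. Put
\[
\widetilde G(x):=T_M\big(G(y(x))\big)\,\chi\big(\|\nabla G(y(x))\|/\Lambda\big).
\]
By~(\ref{dudley}) and Markov's inequality, $\sup_{|y|\le1}\|\nabla^2G(y)\|\le\bar ad^{3/4}$ outside an event of probability $O(d^{-1/4}\sqrt{\ln d})=o(M^{-2})$. When this bound holds, differentiate the product along segments of the unit ball. Using $\Lambda^2\asymp d\bar a$, we find that $\widetilde G$ has Lipschitz constant at most
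\[
(1+2\delta)\Lambda+\frac{M\bar ad^{3/4}}{\delta\Lambda}=\big(1+2\delta+O(d^{-3/16})\big)\Lambda .
\]
This gives (iii). We also note that, for fixed $y$, the $K\times K$ matrix $\nabla G(y)\nabla G(y)'$ has mean $K^{-1}\sum_ja_j\le\Lambda^2$ times the identity. Its entries have variance $O(d\bar a^2)=O(\Lambda^4/d)$. So the factor $\chi$ equals $1$ with probability tending to one.

Property (i) is clear in both cases. For (ii), let $X$ be independent of $G$. We have $\E|\xi(X)|^2=\sum_{j\in\mathcal J}\lambda_j\to0$, so $y(X)=\xi(X)$ with probability tending to one. Also $\E\|G(y)\|^4\le3$ for all $y$, and $M\to\infty$. Hence $\Pb(\widetilde G(X)\ne G(X))\to0$. Since $\|\widetilde G(X)\|\le\|G(y(X))\|$, the Cauchy--Schwarz inequality gives (ii).
\end{proof}

We can now finish the proof. Let $\theta:=L/((1+3\delta)\Lambda)$, and draw the regression function as $f:=\theta\widetilde G$. Since $\theta M\to0$, Lemma~\ref{lem:lip}(iii) shows that $f\in\mathcal F(L,B)$ with probability $1-o(M^{-2})$.

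Let $\hat f$ be any estimator, and let $\theta\hat G$ be its pointwise projection onto the ball of radius $\theta M$ of $\R^k$. This projection does not increase the distance to $\theta\widetilde G$, and $\|\hat G-\widetilde G\|\le2M$. Therefore
\[
\sup_{f\in\mathcal F(L,B)}\E\|\hat f-f\|_\mu^2\ge\theta^2\Big(\E\|\hat G-\widetilde G\|_\mu^2-4M^2\,o(M^{-2})\Big).
\]
By Lemma~\ref{lem:lip}(i), $\hat G$ is of the form required in Lemma~\ref{lem:unlearn}. That lemma and Lemma~\ref{lem:lip}(ii) give $\E\|\hat G-\widetilde G\|_\mu^2\ge1-o(1)$. Hence
\[
R_n\ge(1-o(1))\,\frac{L^2}{(1+3\delta)^2\Lambda^2}.
\]
Insert~(\ref{Lambda}) and the value of $q$, then let $\delta\to0$ and $c\uparrow c_-$. When $K<\infty$, use $J=I/(\alpha+1)$. This gives $\liminf_n\rn^{-1}R_n\ge c_-$.\qed

\begin{appendices}
\section{Gaussian background}

\subsection{Exponential inequalities}

We use the following standard results, together with Dudley's entropy bound; see Ledoux and Talagrand~\cite{LT}. Let $(V_\tau)$ be a bounded separable centred Gaussian process with variances at most $\varsigma^2$. For $u>0$,
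\begin{equation}\label{borell}
\Pb\Big(\sup_\tau V_\tau>\E\sup_\tau V_\tau+\varsigma\sqrt{2u}\Big)\le e^{-u}.
\end{equation}
This applies in particular to the norm of a Gaussian element of a Hilbert space. If $V^1,\dots,V^k$ are independent copies of $V$, Chevet's inequality states that
\begin{equation}\label{chevet}
\E\sup_\tau\Big(\sum_{l\le k}(V^l_\tau)^2\Big)^{1/2}\le\varsigma\sqrt k+\E\sup_\tau|V_\tau| .
\end{equation}
Finally, for $b_j\ge0$ and $u>0$, Laurent and Massart~\cite[Lemma 1]{LM} give
\begin{equation}\label{LM}
\gamma_d\Big(\sum_jb_j(z_j^2-1)>2\Big(u\sum_jb_j^2\Big)^{1/2}+2u\max_jb_j\Big)\le e^{-u}.
\end{equation}

\subsection{Spectrum of a Gaussian kernel}

Let $h_k$ be the $k$th orthonormal Hermite polynomial multiplied by the square root of the standard Gaussian density. The $h_k$ form an orthonormal basis of $\mathbb L^2(\R)$. Mehler's formula reads, for $t>0$,
\begin{equation}\label{mehler}
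\sum_{k\ge0}e^{-tk}h_k(z)h_k(z')=\frac1{\sqrt{2\pi(1-e^{-2t})}}\exp\Big(-\frac{(z^2+z'^2)\cosh t-2zz'}{4\sinh t}\Big).
\end{equation}

\begin{lemma}\label{lem:mehler}
Let $\beta,t>0$. The operator on $\mathbb L^2(\R)$ with kernel $\exp(-\frac\beta2(z^2+z'^2)\cosh t+\beta zz')$ has eigenvalues $\sqrt{2\pi/\beta}\,e^{-t(k+1/2)}$, $k\ge0$, with a complete system of eigenfunctions. The $k$th eigenfunction is a polynomial of degree $k$ times $\exp(-\frac\beta2z^2\sinh t)$.
\end{lemma}

\begin{proof}
Multiply $z$ and $z'$ by $\sqrt{2\beta\sinh t}$ in~(\ref{mehler}), and renormalize the functions $h_k$.
\end{proof}

\section{Control of the profile}

\begin{lemma}\label{lem:calc}
(a) The functions $g$, $Uv$ and $\varphi=g-Uv$ are positive and decreasing. The integrals $I$ and $J$ are finite, formula~(\ref{defI}) holds, and $J=I/(\alpha+1)$ when $K<\infty$.

(b) Let $\vartheta\in(0,1)$, $s=\vartheta v(\omega)$ and $t=\vartheta\omega$, and define $b$ and $\ell$ by~(\ref{bkl}). Then $\ell\ge0$,
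\[
\frac\ell\vartheta-\ln(1-e^{-\omega})\le(1+2\vartheta)\varphi(\omega)\qquad\text{and}\qquad0\le b\le8\vartheta e^{-\omega/2}.
\]
\end{lemma}

\begin{proof}
(a) Direct computation gives
\[
g'=-\omega U,\qquad Uv=\frac\omega{2\sinh\omega},\qquad\varphi=\frac\omega{e^{2\omega}-1}-\ln(1-e^{-\omega}),
\]
which proves the first claim. Let $x(\omega)$ be the inverse of the profile. Fubini's theorem gives $I=\int_0^\infty x(\omega)\,\omega U(\omega)\,d\omega$, which is~(\ref{defI}). These integrals converge because $\alpha>1$, and $J\le I$.

If $K<\infty$, then $J=\int_0^\infty x^\alpha U(\omega(x))\,dx$. Since $U'=-U\coth(\omega/2)$ and $x(\omega)^\alpha\coth(\omega/2)=\omega$, Fubini's theorem gives
\[
J=\frac1{\alpha+1}\int_0^\infty x(\omega)^{\alpha+1}\big(-U'(\omega)\big)\,d\omega=\frac I{\alpha+1}.
\]

(b) Let $h:=t-s=2\vartheta\omega/(e^\omega+1)$. Then
\[
h\le\vartheta,\qquad h\le2\vartheta e^{-\omega/2},\qquad\frac{h^2}{4s}=\frac{\vartheta\omega}{e^{2\omega}-1}.
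\]
The addition formula gives $b=\sinh h+(\cosh h-1)\coth s$, and $2\ell=b-h\ge0$. For $h\le1$ we have $\sinh h-h\le h^3/5$ and $\cosh h-1\le\frac{h^2}2(1+h^2/10)$. Together with $\coth s\le1+1/s$, this yields
\[
\ell\le\frac{h^2}2+(1+\vartheta)\frac{h^2}{4s}\le\vartheta\Big(2\vartheta e^{-\omega}+(1+\vartheta)\frac\omega{e^{2\omega}-1}\Big).
\]
The first inequality of (b) follows because $e^{-\omega}\le-\ln(1-e^{-\omega})$. Since $\omega/(e^{2\omega}-1)\le e^{-\omega}/2$, we also get $\ell\le3\vartheta e^{-\omega}$. Hence $b=h+2\ell\le8\vartheta e^{-\omega/2}$.
\end{proof}
\end{appendices}

\end{document}
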